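\documentclass[reprint,amssymb,amsmath,aps,pra]{revtex4-1}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\av}[1]{\langle{#1}\rangle}
\begin{document}

\title{Energy gap and last parity transition at the factorizing fields
of $XYZ$ spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin-$s$ arrays with anisotropic $XYZ$ couplings at and beyond
the nonuniform transverse fields where the ground state (GS) is
separable. For any spin and any connected array with couplings
$|j_y|<j_x$, the gap above the two separable GSs is shown to be bounded
below by a minimum cut of the array, with explicit bond weights. The
bound is uniform in size and spin, and is attained in some cases. When
the $z$ couplings and the partial factorizing fields are nonnegative, we
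prove that factorization is the last parity transition: any increase of
the fields leaves a nondegenerate GS of positive parity. Under the same
conditions we prove long-range order in a finite interval of fields
above factorization, for arbitrarily weak anisotropy, at positive
temperature in two or more dimensions and at zero temperature in chains.
All three results follow from the form of the Hamiltonian in a
nonorthogonal basis built from the separable GSs.
\end{abstract}
\maketitle

\section{Introduction}

An interacting spin system can have an exact product ground state (GS) at
special values of the applied field \cite{Ku,PE}. These factorizing
fields supply exact information on models which are otherwise not
solvable. They occur for any spin and in any dimension \cite{GAI,RCM09};
see \cite{GP} for a recent account of product eigenstates.

For $XYZ$ couplings and nonuniform fields along $z$, Canosa, Mothe and
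Rossignoli \cite{CMR} found the factorization curve of alternating
product states. They showed that two GSs of opposite $S_z$ parity cross
on this curve, for any spin and size. Their proof concerns the curve
itself and first order displacements from it. It leaves three questions
open: whether the two GSs stay separated from the rest of the spectrum as
the array grows, whether further parity transitions occur at stronger
fields, and how far the magnetic order of the product states survives.

Partial answers are known. A uniform gap at factorization has been proved
for spin $1/2$ chains by comparison with free fermions \cite{KST}, and
alternating and spin-$s$ chains are studied in \cite{WKS18,MA,WKS21}.
Recent gap bounds valid on arbitrary graphs \cite{RT,BGLW} require a
field along the axis of strongest coupling, which is absent here.
Factorization is known to be the last parity transition in solvable cases
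such as spin $1/2$ $XY$ chains \cite{HGR,CRM10}. The same behavior is
observed numerically in small systems \cite{RCM08,Ir,CMR}, but we know of
no proof for general arrays. Order at positive temperature is known near
the classical Ising limit \cite{BKU}, and for the $XXZ$ ferromagnet with
any easy axis anisotropy at zero field \cite{Ke}.

Here we address the three questions for general spin and nonuniform
couplings and fields. Theorem~\ref{T1} bounds the gap on every connected
array, for either sign of the $z$ couplings. Theorem~\ref{T2} shows that
factorization is the last parity transition in a ferromagnetic regime
which includes the $XY$ model on any lattice. Theorem~\ref{T3} gives, in
the same regime, a range of fields and temperatures with long-range
order.

The common tool is a change of basis which turns the Hamiltonian into the
generator of a voter model with exchange and absorption. The link between
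factorization and stochastic dynamics goes back to \cite{PE}. Local
similarity transformations between such processes, and their relation to
$XY$ chains, were developed in \cite{HOS95,HOS97,SL}. We use two further
facts: the absorption rate is explicit and positive for nonuniform
solutions, and an excess field adds only transitions of positive rate.

Section~\ref{II} contains the change of basis and the gap, first for a
pair and then for arrays. Parity and order are treated in
Sec.~\ref{III}, and conclusions are drawn in Sec.~\ref{IV}. The proof of
Theorem~\ref{T3} is in the Appendix.

\section{Separability and gap in $XYZ$ systems of general spin\label{II}}

\subsection{General separability equations}

Take $n\geq2$ spins $s$ on a connected graph, with
\begin{equation}
H=-\sum_i h^iS_i^z-\frac1s\sum_{\av{ij}}\sum_{\mu=x,y,z}
j_\mu^{ij}S_i^\mu S_j^\mu .\label{H}
\end{equation}
We assume throughout that $|j_y^{ij}|<j_x^{ij}$ on every bond $\av{ij}$.
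Bipartite antiferromagnets are brought to this form by a $\pi$ rotation
of one sublattice around $z$. Bond indices are omitted when no confusion
can arise. The parity $P_z=\exp[\imath\pi\sum_i(S_i^z-s)]$ is conserved.

Let $\ket{\pm\Theta}$ be the product of coherent states pointing along
$(\pm\sin\theta_i,0,\cos\theta_i)$, with $\theta_i\in(0,\pi)$, and put
\[
c_i=\cos\theta_i,\quad t_i=\tan\tfrac{\theta_i}{2},\quad
p_{ij}=\sin\theta_i\sin\theta_j .
\]
These two states are eigenstates of $H$ if and only if \cite{RCM09,CMR}
\begin{align}
j_y^{ij}&=j_x^{ij}c_ic_j+j_z^{ij}p_{ij},\label{bond}\\
h^i&=h_s^i\equiv\textstyle\sum_j h^{ij},\label{field}
\end{align}
for all bonds and sites. The sum runs over the neighbors of $i$, and the
partial fields are
\begin{equation}
h^{ij}=j_xc_i\frac{\sin\theta_j}{\sin\theta_i}-j_zc_j
=\frac{j_xc_i-j_yc_j}{p_{ij}} .\label{partial}
\end{equation}
We call a solution of (\ref{bond})--(\ref{field}) a \emph{factorization
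point}. No generality is lost by considering only planar coherent states.

\begin{proposition}\label{P1}
Every fully separable GS of (\ref{H}) is, up to a phase, one of the
states $\ket{\pm\Theta}$ of a factorization point.
\end{proposition}

\begin{proof}
In the $S^z$ basis the off-diagonal elements of $H$ are nonpositive. All
four terms $S_i^\pm S_j^\pm$, $S_i^\pm S_j^\mp$ are present on every
bond, so they connect any two basis states of equal parity. By the
Perron--Frobenius theorem, each parity sector has a unique lowest state,
with strictly positive coefficients.

Given a product GS, replace its coefficients by their moduli. The energy
does not increase, so we obtain a nonnegative product GS
$\otimes_i\ket{\psi_i}$, whose support contains a whole parity sector.
Every value of $S_i^z$ occurs in that sector, so all coefficients of each
$\ket{\psi_i}$ are positive. Hence $\av{S_i^x}>0$ and $\av{S_i^y}=0$.

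With the other factors fixed, $\ket{\psi_i}$ minimizes an operator
$-\bm B\cdot\bm S_i$ with $B_x>0$ and $B_y=0$. It is therefore coherent,
with $\theta_i\in(0,\pi)$, and (\ref{bond})--(\ref{field}) hold. The
ground space has dimension at most two, so it is spanned by
$\ket{\Theta}$ and $\ket{-\Theta}=P_z\ket{\Theta}$. Any combination with
two nonzero coefficients has Schmidt rank two between one spin and the
rest, and is not separable.
\end{proof}

\subsection{The case of a spin $1/2$ pair}

Fix a bond of a factorization point. For two qubits $a,b$ with Pauli
matrices $X,Y,Z$, define
\begin{align*}
H_{ab}=-\tfrac12\big(&h^{ij}Z_a+h^{ji}Z_b+j_xX_aX_b\\
&+j_yY_aY_b+j_zZ_aZ_b\big),
\end{align*}
together with
\begin{equation}
\lambda_\pm=\frac{(j_x\mp j_y)(1\pm c_ic_j)}{p_{ij}}>0,\quad
\alpha_\pm=\frac{c_i\pm c_j}{1\pm c_ic_j},
\end{equation}
and $e_{ij}=(\lambda_++\lambda_-)/2$. Equations (\ref{bond}) and
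(\ref{partial}) give
\begin{equation}
\lambda_\pm=e_{ij}\mp j_z,\qquad
\lambda_\pm\alpha_\pm=h^{ij}\pm h^{ji},\label{id}
\end{equation}
and we also have $\lambda_\pm\sqrt{1-\alpha_\pm^2}=j_x\mp j_y$. In the
bases $(\uparrow\uparrow,\downarrow\downarrow)$ and
$(\uparrow\downarrow,\downarrow\uparrow)$, the two parity blocks of
$K_{ab}=H_{ab}+e_{ij}/2$ are therefore
\[
\frac{\lambda_\pm}{2}
\begin{pmatrix}1-\alpha_\pm&-\sqrt{1-\alpha_\pm^2}\\
-\sqrt{1-\alpha_\pm^2}&1+\alpha_\pm\end{pmatrix}.
\]
Their eigenvalues are $0$ and $\lambda_\pm$. The null vectors are
$g_+=(1,t_it_j)$ and $g_-=(t_j,t_i)$, in which $Z_a$ has mean value
$\alpha_\pm$. Thus
\begin{equation}
K_{ab}Z_ag_\pm=\lambda_\pm(Z_ag_\pm-\alpha_\pm g_\pm).\label{Kg}
\end{equation}

For a qubit at site $i$ we now use the basis
\begin{equation}
\ket{\pm}=\ket{\uparrow}\pm t_i\ket{\downarrow},\qquad
Z\ket{\pm}=\ket{\mp},
\end{equation}
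which is in general not orthogonal. Since
$g_\pm=(\ket{++}\pm\ket{--})/2$, the operator $K_{ab}$ annihilates
$\ket{++}$ and $\ket{--}$. Adding the two equations (\ref{Kg}) and using
(\ref{id}), we obtain
\begin{equation}
\begin{split}
K_{ab}\ket{-+}={}&e_{ij}\ket{-+}-j_z\ket{+-}\\
&-h^{ij}\ket{++}-h^{ji}\ket{--}.
\end{split}\label{voter}
\end{equation}
By parity, the same holds with $+$ and $-$ interchanged in all kets. The
partial field $h^{ij}$ is thus the rate at which $a$ copies $b$, and
$j_z$ is the rate at which they exchange values.

Let $Q_{ab}$ be the orthogonal projector onto the complement of the
kernel of $K_{ab}$. Replacing $\lambda_\pm$ by $1$ in (\ref{Kg}) gives
\begin{equation}
\begin{split}
Q_{ab}\ket{-+}=\ket{-+}&-\tfrac12(\alpha_++\alpha_-)\ket{++}\\
&-\tfrac12(\alpha_+-\alpha_-)\ket{--}.
\end{split}\label{Q}
\end{equation}
The moduli of the last two coefficients add up to
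\[
\alpha_{ij}\equiv\max_\pm|\alpha_\pm|
=\frac{|c_i|+|c_j|}{1+|c_ic_j|}<1 .
\]
With $\lambda_{ij}=\min_\pm\lambda_\pm$, we define the \emph{bond weight}
\begin{equation}
w_{ij}=\lambda_{ij}(1-\alpha_{ij})
=\lambda_{ij}\frac{(1-|c_i|)(1-|c_j|)}{1+|c_ic_j|}>0 .\label{w}
\end{equation}

\subsection{Extension to spin-$s$ arrays}

\subsubsection{General results}

Represent each spin by $2s$ qubits, so that
$S_i^z=\frac12\sum_{a\in i}Z_a$, and likewise for $x$ and $y$. Join all
qubits of neighboring sites by \emph{links}. For fields
$h^i=h_s^i+\delta_i$, $H$ is the restriction of
\begin{equation}
\tilde H=E_\Theta+\frac1{2s}\sum_{\text{links}}K_{ab}
-\frac12\sum_i\delta_i\sum_{a\in i}Z_a\label{Ht}
\end{equation}
to the states symmetric under permutations within each site. Here
$E_\Theta=-s\sum_{\av{ij}}e_{ij}$.

The products $\ket{\sigma}=\otimes_a\ket{\sigma_a}$, $\sigma_a=\pm$, form
a basis. A link is \emph{broken} if $\sigma_a\neq\sigma_b$. The two
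constant configurations are proportional to $\ket{\pm\Theta}$.

\begin{theorem}\label{T1}
At any factorization point, the gap $\Delta$ between the GSs
$\ket{\pm\Theta}$ and the rest of the spectrum satisfies
\begin{equation}
\Delta\geq\min\Big\{\min_i\sum_jw_{ij},\;2s\kappa\Big\}\geq\kappa,
\label{gap}
\end{equation}
where $\kappa=\min_U\sum_{i\in U,\,j\notin U}w_{ij}$ is the minimum cut,
$U$ running over nonempty proper subsets of sites. In particular
$\Delta\geq\min_{\av{ij}}w_{ij}$ for every spin, size and geometry.
\end{theorem}

\begin{proof}
Since $K_{ab}\geq\lambda_{ij}Q_{ab}$, at $\delta_i=0$ we have
\[
\tilde H-E_\Theta\geq H'\equiv\frac1{2s}\sum_{\text{links}}
\lambda_{ij}Q_{ab}\geq0 ,
\]
a comparison used for chains in \cite{KST}. In the basis $\ket\sigma$,
the columns of $H'$ belonging to the constant configurations vanish. Its
other eigenvalues, which are real, are those of the submatrix indexed by
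nonconstant $\sigma$.

By (\ref{Q}), each broken link contributes $\lambda_{ij}/2s$ to the
diagonal element of column $\sigma$. It contributes at most
$\lambda_{ij}\alpha_{ij}/2s$ to the sum of the moduli of the other
elements. By Gershgorin's theorem the eigenvalues of the submatrix are at
least the minimum, over nonconstant $\sigma$, of
\[
W(\sigma)=\sum_{\av{ij}}\frac{w_{ij}}{2s}
\big[k_i(2s-k_j)+k_j(2s-k_i)\big],
\]
where $k_i$ is the number of minus signs at site $i$.

If every $k_i$ is $0$ or $2s$, then $W\geq2s\kappa$. Otherwise
$0<k_i<2s$ at some site $i$. The bracket is then at least
$(2s-k_j)+k_j=2s$ for each neighbor $j$, so $W\geq\sum_jw_{ij}$. By the
min-max principle, the third eigenvalue of $\tilde H-E_\Theta$ obeys
(\ref{gap}). The first two vanish and belong to the symmetric states
$\ket{\pm\Theta}$, so the bound holds for $H$.
\end{proof}

By Proposition~\ref{P1}, the theorem applies whenever (\ref{H}) has a
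separable GS.

\subsubsection{Alternating and uniform solutions}

Consider a bipartite array with equal couplings and fields
$h^i=r_ih_{1(2)}$ on the two sublattices, $r_i$ being the coordination
number. It is shown in \cite{CMR} that every zero of
\begin{equation}
\begin{split}
\Phi(h_1,h_2)={}&\sqrt{(h_1-h_2)^2+(j_x+j_y)^2}\\
&-\sqrt{(h_1+h_2)^2+(j_x-j_y)^2}-2j_z
\end{split}\label{Phi}
\end{equation}
is a factorization point, with partial fields $h_1,h_2$ and
$c_i^2=(h_i^2+j_y^2-j_z^2)/(h_i^2+j_x^2-j_z^2)$. All bonds then have the
same weight $w$, given by (\ref{w}) with
$\lambda_\pm^2=(h_1\pm h_2)^2+(j_x\mp j_y)^2$. Along the whole curve,
$\Delta\geq w$ in open chains, and $\Delta\geq2dw$ in periodic hypercubic
lattices of dimension $d$, whose smallest cuts have $2d$ bonds.

For $j_z\leq j_y$ there is a uniform solution on any array, with partial
field $h_s=\sqrt{(j_x-j_z)(j_y-j_z)}$ and
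\begin{equation}
\begin{split}
w={}&\big(\sqrt{j_x-j_z}-\sqrt{j_y-j_z}\big)^2\\
&\times\min\Big\{1,\frac{j_x+j_y}{j_x+j_y-2j_z}\Big\}.
\end{split}\label{wu}
\end{equation}

Two cases show that the constant in (\ref{gap}) cannot be improved.

a) For $j_y=j_z\geq0$ and zero field, $w=j_x-j_y$. On a periodic
hypercubic lattice the zero momentum magnon above the state aligned along
$x$ has energy $2dw$. The bound is thus attained for every $s$ and $d$.

b) For the open spin $1/2$ $XY$ chain with $j_y\geq0$, Eq.~(\ref{voter})
maps the configurations with one broken link among themselves, modulo the
GSs. The resulting tridiagonal matrix has the eigenvalue
$j_x+j_y-2\sqrt{j_xj_y}\cos(\pi/n)$, in agreement with \cite{KST}. It
tends to $w$ as $n\to\infty$, for every anisotropy.

\section{Parity and order beyond factorization\label{III}}

\subsection{The last parity transition}

We call a factorization point \emph{ferromagnetic} if
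\begin{equation}
j_z^{ij}\geq0,\quad h^{ij}\geq0,\quad h^{ji}\geq0\label{ferro}
\end{equation}
on every bond. Then $\lambda_+\leq\lambda_-$, and (\ref{id}) gives
$\alpha_+\geq|\alpha_-|$, which means $c_i,c_j\geq0$. Therefore
\begin{equation}
w_{ij}=\lambda_+(1-\alpha_+)=e_{ij}-j_z-h^{ij}-h^{ji}.\label{kill}
\end{equation}

Suppose also that all $\delta_i\geq0$. By (\ref{voter}) and (\ref{Ht}),
the off-diagonal elements of $-\tilde H$ in the basis $\ket\sigma$ are
nonnegative. They are sums of the rates of the following moves.
\begin{itemize}
\item \emph{Link moves.} On a broken link with $a\in i$ and $b\in j$,
flip $a$, flip $b$, or flip both, with rates $h^{ij}/2s$, $h^{ji}/2s$ and
$j_z/2s$.
\item \emph{Field moves.} Flip any qubit $a\in i$, with rate
$\delta_i/2$.
\end{itemize}
Each broken link contributes $e_{ij}/2s$ to the diagonal of
$\tilde H-E_\Theta$. By (\ref{kill}), this exceeds the total rate of its
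moves by the absorption rate $w_{ij}/2s$.

\begin{theorem}\label{T2}
Consider a ferromagnetic factorization point with $j_y^{ij}>0$ on all
bonds. If $h^i\geq h_s^i$ at every site, with strict inequality at one
site at least, then the GS of $H$ is nondegenerate and has $P_z=+1$.
\end{theorem}

\begin{proof}
Call a qubit free if, from any configuration, some sequence of moves of
positive rate has the net effect of flipping that qubit alone. The qubits
of a site with $\delta_i>0$ are free.

Let $a\in i$ be free and linked to $b\in j$. Either $j_z>0$ on this bond,
or $j_z=0$. In the second case $j_xc_ic_j=j_y>0$, so $h^{ji}>0$ by
(\ref{partial}). In both cases some link move of positive rate flips $b$.
We can flip $a$ if needed to break the link, apply this move, and then
restore $a$. Hence $b$ is free. By connectedness all qubits are free.

After adding a constant, $-\tilde H$ is thus an irreducible nonnegative
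matrix. By the Perron--Frobenius theorem, the lowest eigenvalue of
$\tilde H$ is simple, and its eigenvector $\sum_\sigma
f(\sigma)\ket\sigma$ has $f>0$. Any permutation of the basis which
commutes with $\tilde H$ leaves this vector fixed. Permutations of the
qubits within a site are of this kind, so the vector is symmetric and is
the unique GS of $H$. So is $P_z=\prod_aZ_a$, which sends $\ket\sigma$ to
$\ket{-\sigma}$. The GS therefore has $P_z=+1$.
\end{proof}

In the $S^z$ basis the two parity sectors are disconnected, and
positivity does not compare their energies. In the basis $\ket\sigma$
parity is a permutation. This fixes the sign of the splitting, even when
it is exponentially small in the size.

\subsection{Ground state parity diagrams}

\begin{corollary}
Let $0\leq j_z\leq j_y<j_x$ and $j_y>0$. On any connected bipartite array
with fields $r_ih_{1(2)}$, and for any spin, the GS is nondegenerate with
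$P_z=+1$ in the whole region $h_1,h_2\geq0$, $\Phi(h_1,h_2)<0$.
\end{corollary}

\begin{proof}
Since $\Phi(0,0)=2(j_y-j_z)\geq0$, there is $v\in[0,1)$ with
$\Phi(vh_1,vh_2)=0$. This factorization point is ferromagnetic. Apply
Theorem~\ref{T2} with $\delta_i=(1-v)r_ih_{1(2)}$.
\end{proof}

For these couplings and in this quadrant, the corollary proves the
observation of \cite{CMR} that no parity transition lies outside the
factorization curve. For the $XY$ model the region is $h_1,h_2>0$,
$h_1h_2>j_xj_y$.

The uniform solution gives a similar statement on arrays which need not
be bipartite. For the same couplings, any fields $h^i\geq r_ih_s$,
however disordered, lead to a unique even GS, unless all are equal to
$r_ih_s$.

\subsection{Long-range order}

Consider now first neighbor bonds in the box $\{1,\dots,L\}^d$, and a
ferromagnetic factorization point which need not be periodic. Put
\begin{equation}
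w=\min_{\av{ij}}w_{ij},\qquad
\gamma=w\big/\max_{\av{ij}}e_{ij}\in(0,1].
\end{equation}

\begin{theorem}\label{T3}
There is $c>0$, depending only on $d$ and $s$, with the following
property. Let $h_s^i\leq h^i\leq h_s^i+\delta$ at all sites, and let the
inverse temperature $\beta$ satisfy
\begin{equation}
e^{-\beta w/(16s)}+\delta/w\leq c\,\gamma^d .\label{cond}
\end{equation}
If $d\geq2$, then for every $L$ and all sites $i\neq j$,
\begin{equation}
\av{S_i^xS_j^x}_\beta\geq\tfrac14s^2\sin\theta_i\sin\theta_j
\geq\tfrac14s^2\gamma .\label{LRO}
\end{equation}
If $d=1$ and $\delta/w\leq c\gamma$, then (\ref{LRO}) holds for every $L$
in the limit $\beta\to\infty$.
\end{theorem}

For equal couplings with $0\leq j_z\leq j_y<j_x$, the uniform solution
has $w$ given by (\ref{wu}) and $\gamma=w/(j_x+j_y-j_z)$, both
independent of $L$. Order then persists up to a bulk field
$2dh_s+cw\gamma^d/2$. For $d\geq2$ it does so at temperatures up to
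$w/[16s\ln(2/c\gamma^d)]$. Hence the critical field strictly exceeds the
factorizing field, for any spin and any nonzero anisotropy $j_x-j_y$. The
case $j_y=j_z$ at zero field is that treated by Kennedy \cite{Ke}.

\section{Conclusions\label{IV}}

The two separable GSs of an $XYZ$ array define a basis in which the
couplings and partial fields become transition rates. In this basis we
obtained an explicit gap at every factorization point, for any spin and
any connected array. At ferromagnetic points we also proved that no
parity transition occurs at stronger fields, and that the order of the
product states extends to a finite range of fields and, for $d\geq2$, of
temperatures.

Theorems~\ref{T2} and \ref{T3} depend on the signs (\ref{ferro}). We have
not proved them for $j_z<0$, where the exchange rate in (\ref{voter}) is
negative, although Theorem~\ref{T1} holds there. Nor do we determine the
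number of parity transitions at fields below factorization.

\appendix*
\section{Proof of Theorem~\ref{T3}}

We use a Peierls argument in imaginary time, in the spirit of \cite{Ke}.
The rates of the link moves are not small. They can nevertheless be
summed as probabilities, and the remaining absorption suppresses large
domain walls.

\emph{1. Histories.} Let $\mathcal S$ be the average over permutations
within sites, and
$\mathcal Z=\mathrm{Tr}\,\mathcal Se^{-\beta(\tilde H-E_\Theta)}$. The
Dyson expansion in the basis $\ket\sigma$ writes $\mathcal Z$ as a sum
over periodic histories. A history consists of an initial configuration,
finitely many moves at times in $(0,\beta)$, and a permutation at each
site at time $\beta\equiv0$. Link moves are labeled by their link and
type, and sums over histories include integration over times.

The weight of a history is the product of the rates of its moves, a
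factor $1/(2s)!$ for each permutation, and
\[
\exp\Big(-\int_0^\beta\sum_{\text{broken}}\frac{e_{ij}}{2s}\,d\tau\Big).
\]
At a site whose qubits all agree, the permutations act trivially and
their weights sum to one, so we do not record them. All weights are
nonnegative and define a probability $\mathbb P$.

Fix $a\in i$ and $b\in j$. The operator which multiplies $\ket\sigma$ by
$\sigma_a$ is $(X_a+\imath c_iY_a)/\sin\theta_i$. Inserting
$\sigma_a\sigma_b$ at time $0$ and taking the real part gives
\begin{align*}
1-2\mathbb P(\sigma_a\neq\sigma_b)
&=\frac{\av{S_i^xS_j^x}_\beta-c_ic_j\av{S_i^yS_j^y}_\beta}
{s^2\sin\theta_i\sin\theta_j}\\
&\leq\frac{2\av{S_i^xS_j^x}_\beta}{s^2\sin\theta_i\sin\theta_j}.
\end{align*}
We used $|\av{S_i^yS_j^y}_\beta|\leq\av{S_i^xS_j^x}_\beta$, which holds
because $e^{-\beta H}$ has nonnegative elements in the $S^z$ basis. Also,
for any bond at $i$, Eq.~(\ref{kill}) gives
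$\gamma\leq1-\alpha_+\leq1-c_i\leq\sin^2\theta_i$. It thus suffices to
prove $\mathbb P(\sigma_a\neq\sigma_b)\leq1/4$.

\emph{2. Walls.} Identify $\sigma$ with $-\sigma$, so that a
configuration is described by its set of broken links. We call the
periodic histories of this set \emph{link histories}. Each lifts to two
histories of $\sigma$, both periodic or both antiperiodic. Their total
weight is
$\mathrm{Tr}\,\frac12(1+P_z)\mathcal Se^{-\beta(\tilde H-E_\Theta)}
\leq\mathcal Z$.

A site is \emph{active} when it touches a broken link. A site whose
qubits disagree is active, and permutations do not change which sites are
active. A \emph{segment} is a connected component of the closure of the
set of times at which a given site is active. Two segments are adjacent
if they share a time and their sites are at distance one in the maximum
norm. A \emph{wall} is a connected component of segments, together with
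its broken links, moves and permutations. All links changed by a given
move or permutation belong to a single wall.

A set of links is the broken set of a configuration exactly when it meets
every cycle an even number of times. Modulo two, the cycles are generated
by two families: the $4$-cycles through two qubits of the same site, and
the plaquettes formed with the first qubit of each site. Indeed, the
first family allows any qubit in a cycle to be replaced by the first
qubit of its site, and the cycles of the box are generated by plaquettes.

At each time, the broken links of any one generator lie in a single wall.
Hence each wall is by itself a link history, and so is what remains after
its removal. The weight is the product of the weights of these two parts.

Write $\zeta(\Gamma)$ for the weight of a wall $\Gamma$. Call $\Gamma$
\emph{separating} if, taken alone, it gives $\sigma_a\neq\sigma_b$ at
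time $0$. If $\sigma_a\neq\sigma_b$ in a history, a path from $a$ to $b$
has an odd number of broken links, so some wall is separating. Summing
over the remainder, whose total weight is at most $\mathcal Z$, we find
\begin{equation}
\mathbb P(\sigma_a\neq\sigma_b)\leq
2\sum_{\Gamma\ \text{separating}}\zeta(\Gamma).\label{Pe}
\end{equation}

\emph{3. Weight of a wall.} Let $\Gamma$ have $J$ link moves, $m$ field
moves, and $k(\tau)$ broken links at time $\tau$. Put
$A=\int_0^\beta k(\tau)\,d\tau$ and $\omega=w/2s$. The times $u$ with
\begin{equation}
k\equiv k(u)\leq2A/\beta\label{u}
\end{equation}
fill at least half of the time circle. We may therefore insert
$(2/\beta)\int du$, restricted by (\ref{u}), in the sum (\ref{Pe}).

For given $u$, the \emph{seeds} of $\Gamma$ are its $k$ broken links at
time $u$ and its $m$ field moves. Note that $k+m\geq1$. Given the seeds,
consider the Markov process which starts from these $k$ links at time $u$
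and runs once around the time circle. It performs the prescribed field
moves, uniformly random permutations at time $0$, and random link moves
with all rates multiplied by $1+\gamma/2$. Let $\mu$ be its path density,
which has total mass one.

The total rate of the link moves on a broken link is at most
$\omega/\gamma$, so the multiplication increases it by at most
$\omega/2$. The absorption rate of the link is at least $\omega$. Since
$\ln(1+\gamma/2)\geq\gamma/3$, it follows that
\begin{equation}
\zeta(\Gamma)\leq(\delta/2)^m\,e^{-\gamma J/3-\omega A/2}\,\mu(\Gamma).
\label{zeta}
\end{equation}

\emph{4. Location of the seeds.} Each segment contains the time $u$ or
begins at a move, and a move changes the activity of at most $4d+2$
sites. The number of segments therefore satisfies
\begin{equation}
N\leq(4d+2)(k+m+J).\label{N}
\end{equation}
Their total duration is at most $2A$.

Let $d\geq2$, and let $B$ be the smallest rectangular box containing the
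sites of $\Gamma$. Its sides have at most $N$ sites. If no side has $L$
sites, the complement of $B$ is connected: it is a union of coordinate
hyperplanes, with at least one normal to each axis. A separating wall
must then have $i\in B$ or $j\in B$. If some side has $L$ sites, then
$N\geq L$. In both cases a site $x_0\in\{i,j\}$ is within distance $N$ of
every site of $\Gamma$.

Connect the segments by $N-1$ steps between adjacent ones. Start at a
point of $\Gamma$ at time $0$, and follow a closed walk which covers each
segment and each step twice. List the seeds in order of first visit. Let
$x_1,\dots,x_{k+m}$ be their sites, choosing one end for each link. Let
$\tau_1,\dots,\tau_m$ be the times of the field moves in this order, with
$\tau_0=0$. Measuring time differences on the circle,
\begin{align*}
D&\equiv\textstyle\sum_l|x_l-x_{l-1}|_\infty\leq3N,\\
T&\equiv\textstyle\sum_l|\tau_l-\tau_{l-1}|\leq4A .
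\end{align*}
With (\ref{u}) and (\ref{N}), and $\eta=\gamma/(36d+18)$, this yields
\begin{equation}
e^{-\gamma J/3-\omega A/2}\leq
e^{(k+m)/3-\beta\omega k/8-\eta D-\omega T/16}.\label{list}
\end{equation}

\emph{5. Summation.} Bound the right side of (\ref{list}) by its sum over
$x_0$ and over all ways of listing the seeds. This sum depends only on
the seeds, so $\mu$ can be summed in (\ref{zeta}), giving at most one.
What remains is a sum over ordered lists, which we perform one seed at a
time.

The site of each seed gives $\sum_xe^{-\eta|x|_\infty}\leq
C_0\gamma^{-d}$, with $C_0$ depending only on $d$. A link seed has at
most $2d(2s)^2$ choices at that site and carries $e^{-\beta\omega/8}$. A
field move has $2s$ choices and carries $\delta/2$, and its time integral
is at most $32/\omega$. Each seed thus contributes at most
\[
q=C\gamma^{-d}\big(e^{-\beta w/(16s)}+\delta/w\big),
\]
where $C\geq1$ depends only on $d$ and $s$. There is a factor $2$ from
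(\ref{Pe}), another from the integral over $u$, and a third from $x_0$.
Hence
\[
\mathbb P(\sigma_a\neq\sigma_b)\leq8\sum_{l\geq1}q^l .
\]
For $c=1/(33C)$, condition (\ref{cond}) gives $q\leq1/33$, and the right
side is at most $1/4$.

\emph{6. Chains.} For $d=1$ the same estimate covers the walls with
$i\in B$ or $j\in B$. Any other separating wall never flips or permutes
$a$ or $b$. It therefore separates them at all times, and $k\geq1$ for
every $u$. For such a wall take $x_0$ to be one of its own sites, which
gives at most $L$ choices. Only lists containing a link seed contribute,
so the total weight of these walls is at most
$2L\sum_{l\geq1}(q^l-q_\infty^l)$, where $q_\infty=C\delta/(\gamma w)\leq
1/33$. This tends to zero as $\beta\to\infty$ at fixed $L$, while the
bound for the other walls tends to a value at most $1/4$. \qed

\end{document}
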